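\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremLine}{Theorem~\ref{thm:line}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Rt}{R_{\triangle}}
\newcommand{\Rd}{R_{\lozenge}}
\newcommand{\RK}{R_{\boxtimes}}

\begin{document}

\title{A short proof of the characterization of localizable line graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is {\it localizable} if its vertices can be partitioned into cliques each of which meets every maximal independent set. Hujdurovi\'c, Milani\v c, and Ries determined the connected graphs $H$ whose line graph is localizable, in terms of the triangles, diamonds, and copies of $K_4$ that hang from $H$ at a cut vertex.

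We give a short, self-contained proof of their theorem. Its key observation is that every vertex of such a subgraph, other than the cut vertex, is missed by some maximal matching. Each edge of $H$ then lies in at most two usable cliques, and the theorem can be read off edge by edge. We also show that the conditions of the theorem amount to a single one: replacing the three kinds of subgraphs by paths must produce an equimatchable bipartite graph.
\end{abstract}

\section{Introduction}

All graphs in this note are finite and simple. We call:
\begin{itemize}
  \item a clique {\em strong} if no maximal independent set is disjoint from it,
  \item a graph {\em localizable} if its vertex set is a disjoint union of strong cliques,
  \item a vertex {\em strong} if no maximal matching leaves it uncovered,
  \item a graph {\em equimatchable} if any two of its maximal matchings have equal size.
\end{itemize}

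If a graph is partitioned into $k$ strong cliques, then each of its maximal independent sets has exactly $k$ vertices. Localizable graphs are therefore {\it well-covered} in the sense of Plummer~\cite{Plummer}. The problem of describing them goes back to Yamashita and Kameda~\cite{YK}. Hujdurovi\'c, Milani\v c, and Ries~\cite{HMR} proved that they are hard to recognize in general and solved the problem in several graph classes; further algorithmic results appear in~\cite{HMR2}. The most substantial structural theorem of~\cite{HMR} concerns line graphs, and it is the subject of this note. Its statement requires the following notions.

\begin{definition}
A {\em diamond} is $K_4$ minus an edge, and its {\em tips} are the ends of the missing edge. Let $H$ be a connected graph. An induced subgraph $P$ of $H$ is {\em pendant} if exactly one vertex $r$ of $P$, its {\em root}, has a neighbor outside $P$, and $P$ is a triangle, a diamond with tip $r$, or a $K_4$. We write $\Rt$, $\Rd$, and $\RK$ for the sets of roots of these three kinds. Removing the non-root vertices of all pendant subgraphs leaves the {\em pendant reduction} of $H$.
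\end{definition}

The pendant reduction is always connected (see Section~\ref{sec:strong}). By a {\it bipartition} $(U,W)$ of a graph we mean a partition of its vertices into two independent sets, possibly empty.

\begin{theorem}[Hujdurovi\'c, Milani\v c, and Ries {\cite[Theorem 5.10]{HMR}}]\label{thm:line}
The line graphs of $K_3$ and $K_4$ are localizable, and that of the diamond is not. For any other connected graph $H$, with pendant reduction $F$, the line graph $L(H)$ is localizable if and only if $F$ has a bipartition $(U,W)$ such that
\begin{enumerate}[(a)]
  \item $\Rd\cup\RK\subseteq U$,
  \item $\Rt\subseteq W$, and
  \item every $u\in U\setminus\RK$ is a strong vertex of $F-(N_F(u)\cap\Rt)$.
\end{enumerate}
\end{theorem}

Our contribution has two parts.

\bigskip
\noindent{\bf 1. A short proof.}

\medskip
\noindent The proof in~\cite{HMR} passes through four lemmas (Lemmas 5.13--5.16 there). After classifying the triangles of $H$ that give strong cliques of $L(H)$, it shows by case analysis that they are edge-disjoint. It then fixes a partition into strong cliques and works out, separately for each kind of pendant subgraph, how the partition must cover it. Sufficiency is a further argument.

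We observe instead that {\it all strong vertices of $H$ lie in $F$}. This has a three-line proof, and it restricts the available cliques before any partition is chosen. The edge-disjointness lemma and the analysis of a given partition are no longer needed, and necessity and sufficiency are proved together. No outside result is used beyond basic facts about blocks and about cliques in line graphs.

The remaining ingredients are known, and we prove them for completeness. Working with the stars and triangles of $H$ is the approach of~\cite{HMR}. Criteria (S) and (T) below are used there, and appear earlier in the work of Boros, Gurvich, and Milani\v c~\cite{BGM} on line graphs whose maximal cliques are all strong. Part (i) of Lemma~\ref{lem:key} is~\cite[Lemma 5.14]{HMR}, and the matching $M_0$ in Section~\ref{sec:proof} is a pared-down version of one constructed in~\cite{HMR}.

\bigskip
\noindent{\bf 2. A reformulation.}

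\medskip
\noindent The proof shows that a pendant $K_4$, triangle, or diamond behaves like a pendant path of length $1$, $2$, or $3$, respectively. This reduces localizability of line graphs to equimatchability of bipartite graphs, a property characterized by Lesk, Plummer, and Pulleyblank~\cite{LPP}.

\bigskip
\noindent{\bf Structure of the paper.}
Section~\ref{sec:strong} describes the strong cliques of a line graph, and Section~\ref{sec:proof} deduces Theorem~\ref{thm:line}. The reformulation, which is not needed for that proof, is in Section~\ref{sec:paths}. Section~\ref{sec:conclusion} contains final remarks.

\section{Strong cliques in line graphs}\label{sec:strong}

The maximal independent sets of $L(H)$ are the maximal matchings of $H$. Call a triangle of $H$ {\it strong} if every maximal matching uses one of its edges, and call the set of all edges at a vertex its {\it star}. A strong clique is a maximal clique, since a vertex that extends a clique lies in a maximal independent set missing that clique. Pairwise intersecting edges have a common vertex or form a triangle. Hence {\it the strong cliques of $L(H)$ are the stars of the strong vertices and the edge sets of the strong triangles of $H$}.

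An edge {\it leaves} a subgraph if it has exactly one end in it. We use two criteria.
\begin{enumerate}
  \item[(S)] {\it A vertex $v$ is not strong if and only if some matching of $H-v$ covers $N_H(v)$.}
  \item[(T)] {\it A triangle $T$ is not strong if and only if two disjoint edges leave $T$.}
\end{enumerate}
Indeed, a maximal matching that misses $v$ covers $N_H(v)$, and one that uses no edge of $T$ covers at least two vertices of $T$ by edges leaving $T$. Conversely, a matching as in (S) or (T) extends to a maximal matching of $H$, which cannot contain an edge at $v$ or an edge of $T$, respectively.

Let $H$ be connected, with pendant reduction $F$. A pendant subgraph is $2$-connected and is attached only at its root, so it is a block of $H$ and its root is the only cut vertex of $H$ that it contains. Consequently, all roots belong to $F$, the graph $F$ is connected, and the edge sets of $F$ and of the pendant subgraphs partition $E(H)$.

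Each pendant subgraph $P$ with root $r$ has a distinguished triangle, its {\it core}. This is $P$ itself if $P$ is a triangle, and $P-r$ otherwise.

\begin{lemma}\label{lem:key}
Let $H$ be a connected graph other than $K_3$, $K_4$, and the diamond. Then:
\begin{enumerate}[(i)]
  \item the strong triangles of $H$ are exactly the cores;
  \item every strong vertex of $H$ belongs to $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) All edges leaving a core contain the root, so cores are strong by (T). Conversely, let $T$ be a strong triangle. Some edge leaves $T$, since $H\ne T$. The edges leaving $T$ pairwise intersect by (T), and they form a bipartite graph, so they have a common vertex $r$. If $r$ can be chosen in $T$, then $T$ is a pendant triangle. Otherwise $r$ lies outside $T$ and has at least two neighbors in $T$. Then $V(T)\cup\{r\}$ induces a diamond with tip $r$ or a $K_4$. This subgraph is not all of $H$, so it is pendant, with root $r$ and core $T$.

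(ii) Let $v$ be a non-root vertex of a pendant subgraph $P$ with core $T$ and root $r$. Take the edge of $T$ opposite to $v$ and, if $r\notin V(T)$, also an edge from $r$ leaving $P$. This matching of $H-v$ covers $V(P)\setminus\{v\}\supseteq N_H(v)$, so $v$ is not strong by (S).
\end{proof}

\section{Proof of Theorem~\ref{thm:line}}\label{sec:proof}

\begin{theoremLine}[restated]
The line graphs of $K_3$ and $K_4$ are localizable, and that of the diamond is not. For any other connected graph $H$, with pendant reduction $F$, the line graph $L(H)$ is localizable if and only if $F$ has a bipartition $(U,W)$ such that {\rm(a)} $\Rd\cup\RK\subseteq U$, {\rm(b)} $\Rt\subseteq W$, and {\rm(c)} every $u\in U\setminus\RK$ is a strong vertex of $F-(N_F(u)\cap\Rt)$.
\end{theoremLine}

\begin{proof}
The graph $L(K_3)$ is complete. Every maximal matching of $K_4$ is perfect, so the star of a vertex and the opposite triangle partition $L(K_4)$ into strong cliques. The diamond has maximal matchings of sizes $1$ and $2$, so its line graph is not localizable. Now let $H$ be any other connected graph.

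\medskip
\noindent{\it Step 1: covering each edge once.}
By Lemma~\ref{lem:key}, a family of strong cliques of $L(H)$ consists of some cores and of the stars of a set $U\subseteq V(F)$ of strong vertices. Sort the edges of $H$ by their number of ends in $F$, and ask when each is covered exactly once.
\begin{itemize}
  \item An edge with no end in $F$ lies in one core and in no star of the family. Every core has such an edge, so the requirement is that all cores be used.
  \item An edge with one end in $F$ joins the root $r$ of a pendant subgraph $P$ to another vertex of $P$, and it lies in a core exactly when $P$ is a triangle. With all cores used, the requirement is $r\notin U$ if $P$ is a triangle, and $r\in U$ otherwise.
  \item An edge with both ends in $F$ lies in no core. The requirement is that exactly one of its ends be in $U$.
\end{itemize}
Thus $L(H)$ is localizable if and only if $F$ has a bipartition $(U,W)$ that satisfies (a) and (b) and in which every vertex of $U$ is strong in $H$.

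\medskip
\noindent{\it Step 2: passing from $H$ to $F$.}
Fix a bipartition satisfying (a) and (b). It remains to show that (c) holds if and only if every $u\in U$ is strong in $H$. If $u\in\RK$, then $H-u$ has a three-vertex component contained in $N_H(u)$, so $u$ is strong by (S).

Let $u\in U\setminus\RK$, and put $F'=F-(N_F(u)\cap\Rt)$ and $A=N_{F'}(u)$. By (b), the neighbors of $u$ outside $F'$ are the vertices of $N_F(u)\cap\Rt$ and two adjacent vertices from each pendant diamond rooted at $u$. Match each of the former into one of its pendant triangles, and match the latter in pairs. This gives a matching $M_0$ of $H-V(F')$ that covers $N_H(u)\setminus A$. The vertices of $A$ lie in $W\setminus\Rt$, so by (a) they are not roots, and all their neighbors in $H$ lie in $U\subseteq V(F')$.

It follows that $H-u$ has a matching covering $N_H(u)$ if and only if $F'-u$ has a matching covering $A$: in one direction keep only the edges meeting $A$, and in the other add $M_0$. By (S), the vertex $u$ is strong in $H$ if and only if it is strong in $F'$.
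\end{proof}

\section{Pendant subgraphs as pendant paths}\label{sec:paths}

Let $H^*$ be the graph obtained from $F$ by attaching, for each pendant $K_4$, triangle, or diamond of $H$, a new path of length $1$, $2$, or $3$, respectively, with one end at its root. We call the other end of the path {\it free}.

\begin{corollary}\label{cor:paths}
Let $H$ be a connected graph other than $K_3$, $K_4$, and the diamond. Then $L(H)$ is localizable if and only if $H^*$ is bipartite and equimatchable.
\end{corollary}

\begin{proof}
We first recall why a bipartite graph is equimatchable if and only if it has a bipartition $(U^*,W^*)$ in which all vertices of $U^*$ are strong (see~\cite{LPP} and~\cite[Lemma 5.8]{HMR}). Given such a bipartition, every maximal matching has $|U^*|$ edges. Conversely, by K\H{o}nig's theorem~\cite{Konig}, a bipartite graph has a vertex cover $U^*$ of the same size as a maximum matching. If the graph is equimatchable, then every maximal matching covers $U^*$, and each of its edges has exactly one end in $U^*$. Since every edge lies in a maximal matching, $U^*$ is a side of a bipartition.

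Every root has degree at least $2$ in $H^*$. By (S), no free end is strong in $H^*$, while the neighbor of a free end always is. So we need only consider bipartitions $(U^*,W^*)$ of $H^*$ with all free ends in $W^*$. By the parities of the path lengths, these are exactly the extensions of the bipartitions $(U,W)$ of $F$ that satisfy (a) and (b).

For such a bipartition, the vertices of $U^*\setminus U$ and of $\RK$ are adjacent to free ends, hence strong. For $u\in U\setminus\RK$, the argument of Step 2 applies to $H^*$. Here $M_0$ consists of the first edge of one path of length $2$ at each vertex of $N_F(u)\cap\Rt$, and of the middle edge of each path of length $3$ at $u$. Hence all vertices of $U^*$ are strong if and only if (c) holds, and Theorem~\ref{thm:line} completes the proof.
\end{proof}

The three exceptional graphs follow the same rule. Regarded as hanging from a single vertex, $K_4$, $K_3$, and the diamond become paths of lengths $1$, $2$, and $3$, and only the last of these is not equimatchable.

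\section{Concluding remarks}\label{sec:conclusion}

Step 1 determines all partitions of $L(H)$ into strong cliques, because the cores are forced and the stars come from one side of the connected bipartite graph $F$. Outside the three exceptional cases there are thus at most two such partitions, and at most one if $H$ has a pendant subgraph.

The proof is short because the available cliques are restricted so tightly in advance that little choice remains. Is there a comparably explicit description of the strong cliques of claw-free graphs, and does it lead to a characterization of the localizable ones?

\end{document}
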